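\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\der{\partial}
\def\I{{\textstyle\int}}
\def\t{\otimes}
\def\ra{\rightarrow}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\mA{\mathbb{A}}
\def\mI{\mathbb{I}}
\def\mS{\mathbb{S}}
\def\CA{{\cal A}}
\def\CB{{\cal B}}
\def\CE{{\cal E}}
\def\CF{{\cal F}}
\def\CG{{\cal G}}
\def\CH{{\cal H}}
\def\CL{{\cal L}}
\def\CS{{\cal S}}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gc{\mathfrak{c}}
\def\gf{\mathfrak{f}}
\def\gp{\mathfrak{p}}
\def\GL{{\rm GL}}
\def\KK{{\rm K}}
\def\End{{\rm End}}
\def\Frac{{\rm Frac}}
\def\one{{\bf 1}}

\begin{document}

\title{The group of units of the Jacobian algebra\\ and an inversion formula}
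\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The {\em Jacobian algebra} $\mA_n$ over a field $K$ of characteristic zero is generated by the Weyl algebra and the inverses of the operators $\der_ix_i$. It contains all polynomial integro-differential operators in $n$ variables. Bavula determined the group of units $\mA_1^*$, gave an inversion formula for its elements, and posed the problem of finding such a formula for $n\geq 2$. We solve this problem for all $n$. An element of $\mA_n$ is a unit iff it acts bijectively on an explicit family of weight modules, and its inverse is then given by quotients of finite determinants. A unit of degree $d\geq 1$ has an inverse of degree at most $(15d)^{2^{n-1}}$, and the exponent $2^{n-1}$ is optimal for every $n$. We also find generators, the commutant and the abelianization of $\mA_n^*$, and show that its perfect normal subgroups correspond to the ideals of $\mA_n$ other than $\mA_n$.

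$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The weight modules $P_\lambda$.
\item An invertibility criterion and the inversion formula.
\item Units with inverses of large degree.
\item Generators and the commutant of the group $\mA_n^*$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In this paper $K$ is a field of characteristic zero, $\N:=\{0,1,\ldots\}$, $[n]:=\{1,\ldots,n\}$, and $CI$ is the complement of a subset $I$ of $[n]$. Let $P_n:=K[x_1,\ldots,x_n]$, let $\der_i$ be the partial derivatives, and put $H_i:=\der_ix_i$. The {\em Jacobian algebra} $\mA_n\simeq\mA_1^{\t n}$ is the subalgebra of $\End_K(P_n)$ generated by all $x_i$, $\der_i$ and $H_i^{-1}$. It contains the integrations $\I_i=x_iH_i^{-1}$, and hence the algebras
$$\mS_n:=K\langle \der_i,\I_i\rangle\ \subset\ \mI_n:=K\langle x_i,\der_i,\I_i\rangle$$
of integro-differential operators with constant and with polynomial coefficients.

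{\bf The problem}. Bavula \cite{Jac} introduced $\mA_n$, classified its ideals and studied its units. The algebra $\mA_1$ has one proper ideal $F\simeq M_\infty(K)$, and $\mA_n$ has one maximal ideal $\ga_n$. The factor algebra $\CA_n:=\mA_n/\ga_n$ is a localization of the Weyl algebra. By \cite[Theorem 4.4]{Jac},
\begin{equation}\label{old}
\mA_n^*=K^*\times(\CH_n\ltimes(1+\ga_n)^*),
\end{equation}
where $\CH_n$ is an explicit free abelian group of diagonal operators.

For $n=1$ the last factor is $\GL_\infty(K)$. This gives the commutant of $\mA_1^*$ and an inversion formula \cite[Theorem 4.2 and the discussion after it]{Jac}. For $n\geq 2$ the group $(1+\ga_n)^*$ is left undetermined. The invertibility criterion \cite[Theorem 4.5]{Jac} presupposes the inverses of matrices over $\CA_{n-1}$ and the solution of two membership problems in one-sided ideals. An inversion formula is given there only on the subgroup $K^*\times(\CH_n\ltimes(1+F^{\t n})^*)$, and the general case is posed as an open problem. We treat all units for all $n$.

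{\bf The inversion formula}. Let $L_n$ be the algebra generated by the elements $(H_i+m)^{\pm1}$, where $i\in[n]$ and $m\in\N$. Every $a\in\mA_n$ is a finite sum
\begin{equation}\label{form}
a=\sum_{\mu,\nu\in\{0,\ldots,d\}^n}\I^\mu\, a_{\mu\nu}(H)\,\der^\nu,\qquad a_{\mu\nu}\in L_n .
\end{equation}
The least possible $d$ is the {\em degree} $\deg a$. The modules $P_\lambda$ in the next statement are spanned by monomials in which each variable has either exponents in $\N$ or exponents in a non-integral coset $\lambda_j+\Z$ (Section \ref{WM}).

\begin{itemize}
\item (Theorem \ref{inv}) {\em An element $u\in\mA_n$ is a unit iff it acts bijectively on all the modules $P_\lambda$. If $u$ is a unit of degree at most $d$, where $d\geq1$, then}
$$u^{-1}=\sum_{\alpha,\beta}\I^\beta\, c_{\beta\alpha}(H-\one)\,\pi_{I(\alpha)}\,\der^\alpha
\qquad\text{\em and}\qquad \deg u^{-1}\leq(15d)^{2^{n-1}}.$$
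{\em Here the sum is over explicit finite boxes, $\pi_{I(\alpha)}$ is a product of projections $1-\I_i\der_i$, and $c_{\beta\alpha}$ is a quotient of two explicit determinants in the coefficients of $u$.}
\item (Corollary \ref{dec}) {\em Invertibility in $\mA_n$ is decidable when $K=\Q$.}
\end{itemize}

In particular, every invertible integro-differential equation $uy=f$ with $f\in P_n$ is solved explicitly.

{\bf The degree of the inverse}. Let $\delta_n(d)$ be the maximum of $\deg u^{-1}$ over the units $u\in\mA_n^*$ of degree at most $d$.

\begin{itemize}
\item (Theorems \ref{inv} and \ref{low}) {\em For all $n\geq1$ and $d\geq300$,}
$$\left(\frac{d}{100\sqrt{\min(2^n,\log_2d)}}\right)^{2^{n-1}}\leq\ \delta_n(d)\ \leq\ (15d)^{2^{n-1}}.$$
\end{itemize}

So $\delta_n(d)$ has order exactly $d^{\,2^{n-1}}$ for each fixed $n$. Moreover, $\log\delta_n(d)$ has order $2^n\log d$ uniformly in $n$ and $d\geq300$. The lower bound is attained in $\mS_n$.

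The degree ignores the coefficients $a_{\mu\nu}$ for a reason. The units $H_1+m$, $m\in\N$, have bounded length in the generators of $\mA_n$, but their inverses are linearly independent and so have unbounded length. For $\mI_n$ this does not happen, and the optimal exponent for the length is again $2^{n-1}$ (Corollary \ref{In}).

{\bf The structure of the group $\mA_n^*$}. The following results extend the description of $\mA_1^*$ to all $n$.

\begin{itemize}
\item (Theorem \ref{str}) {\em The group $\mA_n^*$ has an explicit set of generators. Its commutant is perfect, and}
$$\mA_n^*/[\mA_n^*,\mA_n^*]\simeq K^*\times\CH_n\times K^{*n}\times\Z^{3\binom n2}.$$
\item (Corollary \ref{perf}) {\em The perfect normal subgroups of $\mA_n^*$ are in bijection with the ideals $\gb\neq\mA_n$ of $\mA_n$.}
\end{itemize}

{\bf Earlier work}. An analogue of (\ref{old}) for $\mI_n$ is proved in \cite{Int}, and in \cite{Aut} the automorphism group of $\mA_n$ is described in terms of its inner automorphisms. The closest results to Section \ref{GEN} are Bavula's generators for $\mS_n^*$ \cite{Sn} and his computation of $\KK_1(\mS_n)$ \cite{K1}. We use his filtration, his units $\theta_{ij}(J)$ and his idea of using indices of Fredholm operators.

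We know of no earlier inversion formula for arbitrary units of $\mA_n$ or $\mI_n$ with $n\geq2$, and of no earlier bound for the degree of the inverse. Our bound is an analogue of Gabber's bound $\deg\sigma^{-1}\leq(\deg\sigma)^{n-1}$ for polynomial automorphisms \cite{BCW}.

Several ideas come from the theory of computation. The induction in Section \ref{INV} is modelled on Rackoff's argument for vector addition systems \cite{Rac}, and its counting step is that of the `thin configurations' of K\"unnemann, Mazowiecki, Sch\"utze, Sinclair-Banks and W\c{e}grzycki \cite{KMS}. Gram matrices with indeterminate weights go back to Mulmuley \cite{Mul}. The examples in Section \ref{LOW} combine repeated squaring, as in Lipton's lower bound \cite{Lip}, with Bennett's reversal of computations \cite{Ben}.

{\em Question. Is there an absolute constant $c>0$ such that $\delta_n(d)\geq(cd)^{2^{n-1}}$ for all $n$ and all $d\geq 2$?}

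\section{The weight modules $P_\lambda$}\label{WM}

In this section we attach $2^n$ matrices of rational functions to an element of $\mA_n$, compare these matrices, and prove a substitute for Cramer's rule.

When $n=1$ we omit subscripts. For $c\in L_1$ and $m\in\N$,
$$\der\I=1,\quad c(H)\I=\I c(H+1),\quad \der c(H)=c(H+1)\der,\quad x=\I H,\quad (H+m)^{-1}=\der^mH^{-1}\I^m .$$
These relations give (\ref{form}). The elements $e_{ab}:=\I^a(1-\I\der)\der^b$, $a,b\in\N$, are matrix units spanning $F$, and $\deg e_{ab}\leq\max(a,b)+1$. We put
$$\pi_I:=\prod_{i\in I}(1-\I_i\der_i),\qquad \one:=(1,\ldots,1),\qquad |\alpha|:=\max_i|\alpha_i|\quad(\alpha\in\Z^n).$$
The standard basis of $\Z^n$ is $\varepsilon_1,\ldots,\varepsilon_n$. We regard $\N^I$ and $\Z^I$ as subsets of $\Z^n$.

{\bf The modules}. Let $I\subseteq[n]$ and let $\Omega$ be an extension field of $K$. A {\em weight of type} $I$ is a vector $\lambda\in\Omega^n$ with $\lambda_i=0$ for $i\in I$ and $\lambda_j\notin\Z$ for $j\notin I$. Put
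$$\Gamma_I:=\{\alpha\in\Z^n\,|\,\alpha_i\geq0\ \text{for}\ i\in I\}.$$
The $\mA_n$-module $P_\lambda$ has the $\Omega$-basis $b_\alpha$, $\alpha\in\Gamma_I$, and
$$\I_ib_\alpha=b_{\alpha+\varepsilon_i},\qquad \der_ib_\alpha=b_{\alpha-\varepsilon_i},\qquad H_ib_\alpha=(\lambda_i+\alpha_i+1)b_\alpha,$$
where $b_\gamma:=0$ for $\gamma\notin\Gamma_I$. It is the tensor product of the modules $\Omega[x_i]$, $i\in I$, and $x_j^{\lambda_j}\Omega[x_j^{\pm1}]$, $j\notin I$, with a rescaled monomial basis. On the latter factors $\mA_1$ acts through $\mA_1/F\simeq\CA_1$, the localization of the Weyl algebra at the elements $H+m$, $m\in\Z$ \cite[Theorem 2.5]{Jac}.

Let $t_j$, $j\notin I$, be indeterminates, and put $t_i:=0$ for $i\in I$. The {\em generic module} $V_I$ is $P_t$ over the field $K(t)$. In particular, $V_{[n]}=P_n$. The matrix of the element (\ref{form}) on $V_I$ is
\begin{equation}\label{matrix}
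a^I(\beta,\alpha)=\sum_{\beta-\mu=\alpha-\nu\in\Gamma_I}a_{\mu\nu}(t+\alpha-\nu+\one),\qquad \alpha,\beta\in\Gamma_I .
\end{equation}
This entry is zero if $|\beta-\alpha|>\deg a$. Its denominator is a product of factors $t_j+m$ with $m\in\Z$. The substitution $t\mapsto\lambda$ gives the matrix of $a$ on $P_\lambda$ for any weight $\lambda$ of type $I$.

\begin{lemma}\label{comp}
Let $\deg a\leq d$, $I\subseteq I'$ and $\alpha,\beta\in\Gamma_I$. Suppose that $\max(\alpha_j,\beta_j)\geq d$ for all $j\in I'\setminus I$. Then $a^I(\beta,\alpha)$ is defined at $t_j=0$, $j\in I'\setminus I$. Its value there is $a^{I'}(\beta,\alpha)$ if $\alpha,\beta\in\Gamma_{I'}$, and zero otherwise.
\end{lemma}

{\it Proof}. Every vector $\beta-\mu=\alpha-\nu$ occurring in (\ref{matrix}) lies in $\Gamma_{I'}$, because $\mu_j,\nu_j\leq d$. So the sums for $I$ and $I'$ have the same terms. If there are any terms, then $\alpha,\beta\in\Gamma_{I'}$. $\Box$

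\medskip

For $j\notin I$, the map $\tau_j:c(t)b_\alpha\mapsto c(t+\varepsilon_j)b_{\alpha+\varepsilon_j}$ commutes with the action of $\mA_n$ on $V_I$. Let $\Lambda_I:=K(t)[\tau_j^{\pm1}\,|\,j\notin I]$ be the resulting skew Laurent polynomial ring. It is a Noetherian domain. The left $\Lambda_I$-module $V_I$ is free with basis $b_\alpha$, $\alpha\in\N^I$, and $\mA_n$ acts on it $\Lambda_I$-linearly.

{\bf A degree bound for linear systems}. The degree of a vector of skew polynomials is the maximum of the degrees of its entries.

\begin{lemma}\label{cramer}
Let $R=\Delta[z;\sigma,\delta]$ be an Ore extension of a skew field $\Delta$, where $\sigma$ is an automorphism. Let $U$ be a matrix over $R$ with $\ell$ left linearly independent rows and with entries of degree at most $e$. If $w\in R^\ell$ and $\deg(wU)<e$, then $\deg w<e\ell$.
\end{lemma}

{\it Proof}. The matrix $U$ has rank $\ell$ over $\Frac(R)$, so after deleting columns we may assume that it is square. Then $W:=\{w\in R^\ell\,|\,\deg(wU)<e\}$ is a left $\Delta$-space of dimension at most $e\ell$.

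Write $w\in W$ as $w_0+zw'$ with $w_0\in\Delta^\ell$ and $w'\in R^\ell$. The vector $zw'U=wU-w_0U$ has degree at most $e$, so $w'\in W$. Repeating this step, we find elements of $W$ of each of the degrees $0,1,\ldots,\deg w$. They are linearly independent, and so $\deg w+1\leq e\ell$. $\Box$

\section{An invertibility criterion and the inversion formula}\label{INV}

Fix $d\geq1$ and define
$$N_0:=5d,\qquad N_k:=(k+1)N_{k-1}^2,\qquad B_k:=\tfrac25N_k .$$
Then $2B_k+d\leq N_k$ and $N_{k-1}\leq B_k$. Induction on $k$ gives
\begin{equation}\label{Nk}
N_k=5d\,(k+1)!\,N_0\cdots N_{k-1}\qquad\text{and}\qquad N_k\leq\frac{(15d)^{2^k}}{k+3},
\end{equation}
the inequality because $(k+1)(k+3)\leq(k+2)^2$.

The next proposition is the main step. It does not assume that $u$ is a unit.

\begin{proposition}\label{key}
Let $u\in\mA_n$ have degree at most $d$ and act bijectively on all the modules $P_\lambda$. Let $v^I$ be the matrix of the inverse map on $V_I$, and let $k=|I|$. Then
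\begin{enumerate}
\item If $v^I(\beta,\alpha)\neq0$, then $|\beta-\alpha|\leq B_k$. Moreover, $|\beta_i-\alpha_i|\leq N_{k-1}$ for $i\in I$.
\item The denominator of $v^I(\beta,\alpha)$ is a product of factors $t_j+m$ with $m\in\Z$. The factor $t_j$ does not occur if $\alpha_j\geq B_k+d$.
\item Let $I\subseteq I'$ and $\alpha,\beta\in\Gamma_{I'}$. Suppose that either $\alpha_j\geq N_k$ for all $j\in I'\setminus I$, or $\beta_j\geq N_k$ for all $j\in I'\setminus I$. Then $v^{I'}(\beta,\alpha)$ is the value of $v^I(\beta,\alpha)$ at $t_j=0$, $j\in I'\setminus I$.
\end{enumerate}
\end{proposition}

{\it Proof}. We use induction on $k$, assuming all three statements for smaller sets.

1. Let $v^I(\beta,\alpha)\neq0$ and $i\in I$. If $\max(\alpha_i,\beta_i)\geq N_{k-1}$, then statements 3 and 1 for $I\setminus\{i\}$ give $|\beta_i-\alpha_i|\leq B_{k-1}$. Otherwise $|\beta_i-\alpha_i|<N_{k-1}$. This settles the coordinates in $I$.

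Now fix $\alpha$. Let $\Sigma\subset\N^I$ be the projection of the set $\{\beta\,|\,v^I(\beta,\alpha)\neq0\}$ onto the coordinates in $I$. We claim that
\begin{equation}\label{Sigma}
\#\Sigma\leq(k+1)!\,N_0\cdots N_{k-1}=\frac{N_k}{5d}.
\end{equation}
Given $\beta$ in this set, list $I=\{i_1,\ldots,i_k\}$ so that $\beta_{i_1}\leq\cdots\leq\beta_{i_k}$. Let $m<k$ be the least number with $\beta_{i_{m+1}}\geq N_m$, and put $m:=k$ if there is none. For $s\leq m$ we have $\beta_{i_s}<N_{s-1}$. If $m<k$, then statements 3 and 1 for the set $\{i_1,\ldots,i_m\}$ give $|\beta-\alpha|\leq B_m$. So for $s>m$ there are at most $2B_m+1\leq N_m\leq N_{s-1}$ possible values of $\beta_{i_s}$. There are $k!$ listings and $k+1$ values of $m$, and (\ref{Sigma}) follows.

Let $j\notin I$. Applying a monomial in the shifts $\tau_l$, we may assume that $\alpha\in\N^I$. The preimage of $b_\alpha$ under $u$ has the form $\sum_{\beta\in\Sigma}w_\beta b_\beta$ with $w_\beta\in\Lambda_I$. Write
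$$ub_\beta=\sum_{\gamma\in\N^I}U_{\beta\gamma}b_\gamma,\qquad \beta\in\Sigma,\quad U_{\beta\gamma}\in\Lambda_I .$$
Since $u$ is injective, the rows of the finite matrix $U$ are left linearly independent over $\Lambda_I$, and hence over $\Frac(\Lambda_I)$. The row $wU$ has one entry $1$ and all other entries $0$.

Let $\Delta$ be the skew subfield of $\Frac(\Lambda_I)$ generated by $K(t)$ and the $\tau_l$ with $l\neq j$. The entries of $U\tau_j^d$ lie in the Ore extension $\Delta[\tau_j;\sigma]$ and have degree at most $2d$. Split $w=w_++w_-$ into its terms with non-negative and with negative powers of $\tau_j$. Then
$$w_+U\tau_j^d=wU\tau_j^d-w_-U\tau_j^d$$
has degree less than $2d$. By Lemma \ref{cramer} and (\ref{Sigma}), $\deg w_+<2d\,\#\Sigma\leq B_k$. The same argument with $\tau_j^{-1}$ bounds the negative powers. Thus $|\beta_j-\alpha_j|\leq B_k$ whenever $v^I(\beta,\alpha)\neq0$.

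2. Let $y\in V_I$ be column $\alpha$ of $v^I$. Suppose that an irreducible polynomial $p\in K[t]$ occurs in the denominators of $y$, with highest multiplicity $e\geq1$. The reduction $\bar y$ of $p^ey$ modulo $p$ is nonzero, while $u(p^ey)=p^eb_\alpha$ reduces to zero.

If $p$ is not proportional to any $t_j+m$, then the image $\lambda$ of $t$ in $\Frac(K[t]/(p))$ is a weight of type $I$. The element $u$ annihilates $\bar y\in P_\lambda$, a contradiction.

If $p=t_j$ and $\alpha_j\geq B_k+d$, then by statement 1 the vector $y$ involves only those $b_\beta$ with $\beta_j\geq d$. By Lemma \ref{comp}, $u$ annihilates $\bar y\in V_{I\cup\{j\}}$, again a contradiction.

3. Suppose that $\alpha_j\geq N_k$ for all $j\in I'\setminus I$. By statements 1 and 2, column $\alpha$ of $v^I$ can be evaluated at $t_j=0$, $j\in I'\setminus I$, and its support satisfies $\beta_j\geq d$ for these $j$. By Lemma \ref{comp}, $u$ maps the evaluated column to $b_\alpha$ in $V_{I'}$. So it is column $\alpha$ of $v^{I'}$.

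Suppose instead that $\beta_j\geq N_k$ for all $j\in I'\setminus I$. By statement 1, row $\beta$ of $v^I$ has finite support, on which $\alpha_j\geq N_k-B_k\geq B_k+d$ for these $j$. By statement 2 the row can be evaluated. By Lemma \ref{comp}, the product of the evaluated row and $u^{I'}$ is row $\beta$ of the identity matrix. Multiplying on the right by $v^{I'}$ completes the proof. $\Box$

\medskip

{\bf The determinants}. Let $u\in\mA_n$ have degree at most $d$, and put
$$N:=\tfrac13(15d)^{2^{n-1}},\qquad \CB:=\{0,\ldots,2N\}^n .$$
By (\ref{Nk}), $N\geq N_{n-1}$. Take independent indeterminates $z_\gamma$, $\gamma\in\Z^n$. For each $I\subseteq[n]$, define a square matrix $G_I$ indexed by $\CB$:
$$G_I(\beta',\beta):=\sum_{\gamma\in\Gamma_I}z_\gamma\,u^I(\gamma,\beta')\,u^I(\gamma,\beta).$$
The sum is finite, and its terms are given by (\ref{matrix}).

For $\alpha\in\{0,\ldots,N\}^n$, put $I(\alpha):=\{i\,|\,\alpha_i<N\}$. For $\beta\in\CB$, let $G_{\beta\alpha}$ be the matrix $G_{I(\alpha)}$ with column $\beta$ replaced by the column $(z_\alpha u^{I(\alpha)}(\alpha,\beta'))_{\beta'\in\CB}$. Define
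\begin{equation}\label{formula}
c_{\beta\alpha}(t):=\frac{\det G_{\beta\alpha}}{\det G_{I(\alpha)}},\qquad
v:=\sum_{\alpha\in\{0,\ldots,N\}^n}\ \sum_{\beta\in\CB}\I^\beta\,c_{\beta\alpha}(H-\one)\,\pi_{I(\alpha)}\,\der^\alpha .
\end{equation}
Here $c_{\beta\alpha}(H-\one)$ is obtained by substituting $H_j-1$ for $t_j$, $j\notin I(\alpha)$.

\begin{theorem}\label{inv}
Let $u\in\mA_n$ have degree at most $d$, where $d\geq1$. The following statements are equivalent.
\begin{enumerate}
\item $u\in\mA_n^*$.
\item The element $u$ acts bijectively on $P_\lambda$ for every weight $\lambda$.
\item All the determinants $\det G_I$ are nonzero, all the quotients $c_{\beta\alpha}$ are independent of the $z_\gamma$ and satisfy $c_{\beta\alpha}(H-\one)\in L_n$, and $uv=vu=1$.
\end{enumerate}
If they hold, then $u^{-1}$ is given by (\ref{formula}) and $\deg u^{-1}\leq(15d)^{2^{n-1}}$.
\end{theorem}

{\it Proof}. The implications $(3\Rightarrow1)$ and $(1\Rightarrow2)$ are clear. Assume statement 2.

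The columns of $u^I$ indexed by $\CB$ are linearly independent. Let $U_I$ be the finite matrix formed by their nonzero rows, and let $Z$ be the diagonal matrix of the corresponding $z_\gamma$. Then $G_I=U_I^{\rm T}ZU_I$. By the Cauchy--Binet formula, $\det G_I$ is the sum of the squares of the maximal minors of $U_I$, multiplied by distinct monomials in the $z_\gamma$. So $\det G_I\neq0$.

Fix $\alpha\in\{0,\ldots,N\}^n$ and put $I:=I(\alpha)$. By Proposition \ref{key}.(1), column $\alpha$ of $v^I$ is supported where $|\beta-\alpha|\leq N$. (For $I=[n]$, use the second assertion there.) Since $\alpha_j=N$ for $j\notin I$, this support lies in $\CB$. So the column solves the system $U_Iy=b_\alpha$, and hence the system $G_Iy=U_I^{\rm T}Zb_\alpha$. Cramer's rule gives
$$c_{\beta\alpha}=v^I(\beta,\alpha)\in K(t).$$

For $\kappa\in\N^{CI}$, commutation with the $\tau_j$ gives $v^I(\beta+\kappa,\alpha+\kappa)=c_{\beta\alpha}(t+\kappa)$. By Proposition \ref{key}.(2), no $t_j$ divides the denominator of this function. Therefore the denominator of $c_{\beta\alpha}$ is a product of factors $t_j+m$ with $m\geq1$. This means that $c_{\beta\alpha}(H-\one)\in L_n$, and so $v\in\mA_n$.

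Let $\gamma\in\N^n$. In $P_n$, the vector $\pi_{I(\alpha)}\der^\alpha b_\gamma$ is nonzero only for the vector $\alpha$ with $\alpha_i=\min(\gamma_i,N)$. For this $\alpha$ it equals $b_\kappa$, where $\kappa:=\gamma-\alpha\in\N^{CI(\alpha)}$. Hence
$$vb_\gamma=\sum_{\beta\in\CB}c_{\beta\alpha}(\kappa)\,b_{\beta+\kappa}.$$
By Proposition \ref{key}.(3) with $I'=[n]$, this is column $\gamma$ of $v^{[n]}$. So $v$ is inverse to $u$ in $\End_K(P_n)$, which proves statement 3. Finally, $\deg v\leq2N+1\leq(15d)^{2^{n-1}}$. $\Box$

\medskip

Bijectivity on $P_n$ alone is not sufficient, as the element $H_1+\frac12$ shows. In (\ref{formula}), the $z_\gamma$ may be given any values for which the denominators are nonzero. For $K\subseteq\mathbb{R}$ one can take $z_\gamma=1$.

\begin{corollary}\label{dec}
Let $K=\Q$. There is an algorithm that decides whether an element of $\mA_n$ is a unit and, if so, computes its inverse.
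\end{corollary}

{\it Proof}. Statement 3 of Theorem \ref{inv} involves finitely many determinants, the factorization of finitely many polynomials over $\Q$, and two equalities in $\mA_n$. The equalities can be checked in the explicit basis of \cite[Theorem 2.5]{Jac}. $\Box$

\section{Units with inverses of large degree}\label{LOW}

In this section we show that the exponent in Theorem \ref{inv} cannot be lowered. The units have the form $1-T\I_n^d$, where $T$ is a nilpotent partial permutation of basis vectors with a very long orbit. Each additional variable essentially squares the length of this orbit.

\begin{theorem}\label{low}
Let $n\geq1$, $d\geq300$ and $\omega:=\min(2^n,\log_2d)$. There is a unipotent element $u\in\mS_n$ such that
$$\deg u\leq d\qquad\text{and}\qquad \deg u^{-1}\geq\left(\frac{d}{100\sqrt\omega}\right)^{2^{n-1}}.$$
\end{theorem}

{\it Proof}. For $n=1$ take $u=1-e_{0,d-1}$. Let $n\geq2$, and put
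$$r:=\min(n-2,\lceil\log_2\log_2d\rceil),\qquad h(k):=\max(0,\lceil(k-r)/2\rceil).$$
Then $h$ is non-decreasing, $h(k)\leq k-1$ for $1\leq k\leq n-2$, and $2^r\leq2\omega$. Also $d\geq2^{r+4}$. Let $D$ be the largest even integer with $4(D+1)\leq d$, and let $m$ be the largest integer with $2^{r+1}(2m+1)\leq d$. Then
\begin{equation}\label{Dm}
d^2/2^{r+6}\leq Dm\leq d^2 .
\end{equation}

{\em Step 1: the partial injections $T_k$}. For $0\leq k\leq n-2$, let
$$X_k:=\{0,\ldots,2m\}\times\{\pm1\}^k\times\N^k .$$
A point of $X_k$ consists of a {\em state} $s$, {\em signs} $f_1,\ldots,f_k$ and {\em counters} $c_1,\ldots,c_k$. It is {\em $j$-small} if $c_1,\ldots,c_j\leq D$. In particular, all points are $0$-small. A {\em step} of a partial injection $T$ is a pair $q\ra Tq$, and it is $j$-small if both its ends are. A {\em chain} is a maximal sequence of consecutive steps.

Let $T_0$ have the steps $s\ra s+1$. Given $T_{k-1}$, write the points of $X_k$ as $(q,\pm,c)$, where $q\in X_{k-1}$, the sign is $f_k$ and $c=c_k$. The steps of $T_k$ are as follows. For each step $q\ra q'$ of $T_{k-1}$ that is not $h(k)$-small:
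\begin{itemize}
\item[(a)] $(q,+,c)\ra(q',+,c)$ and $(q',-,c)\ra(q,-,c)$ for $c\geq0$.
\end{itemize}
For each $h(k)$-small step $q\ra q'$ of $T_{k-1}$:
\begin{itemize}
\item[(b)] $(q,+,c)\ra(q',+,c+D)$ and $(q',-,c+D)\ra(q,-,c)$ for $c\geq1$;
\item[(c)] $(q',-,c)\ra(q',+,c+1)$ for $0\leq c<D$;
\item[(d)] $(q',-,D)\ra(q,-,0)$.
\end{itemize}
For each $h(k)$-small point $q$ at which $T_{k-1}$ is undefined:
\begin{itemize}
\item[(e)] $(q,+,c)\ra(q,-,c)$ for $c\geq1$.
\end{itemize}
No point is the source of two steps or the target of two steps. So $T_k$ is a partial injection.

We show by induction that the orbits of $T_k$ have bounded length. An orbit of $T_k$ lies over one chain (or isolated point) of $T_{k-1}$. Between two uses of the rules (c) and (d), it moves along this chain at most once forwards and once backwards. After rule (c) is applied at $(q',-,c)$, the orbit runs to the end of the chain. There it either stops or turns by rule (e), and in the latter case it retraces its path to $(q',-,c+1)$. We call such a round trip an {\em excursion}. After rule (d), the orbit moves backwards, so the next use of (c) or (d) is at an earlier place of the chain. Thus (c) and (d) are used at most $D+1$ times at each place, and the orbits have bounded length.

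{\em Step 2: a long chain}. Define $\rho_0(0):=m$ and, for $k\geq1$,
$$\rho_k(k):=1,\qquad \rho_k(j):=D\,\rho_{k-1}(h(k))\,\rho_{k-1}(j)\quad(0\leq j<k).$$
We claim that $T_k$ has a chain with two properties. Its first and last steps are $k$-small. It can be cut into two parts, each of which has at least $\rho_k(j)$ steps that are $j$-small, for every $j\leq k$.

This is clear for $k=0$. Let $q_0\ra\cdots\ra q_l$ be such a chain of $T_{k-1}$. The orbit of $(q_l,-,0)$ is a chain of $T_k$. Its first step is $(q_l,-,0)\ra(q_l,+,1)$ and its last step is $(q_1,-,D)\ra(q_0,-,0)$. Both are $k$-small. The new chain makes $D$ excursions from each $h(k)$-small step of the old chain. At least $D\rho_{k-1}(h(k))$ of these excursions start in the first part of the old chain, and each of them passes twice over the whole second part. Cut the new chain so that each part contains half of these excursions. For $j<k$, a step lying over a $j$-small step is $j$-small, and the claim follows.

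Put $M_k:=D\rho_k(0)$. Then $\rho_k(j)=M_k/M_j$ for $1\leq j\leq k$. Hence
$$M_k=M_{k-1}^2\quad(k\leq r),\qquad M_k=DM_{k-1}^2/M_{h(k)}\quad(k>r).$$
Since $M_j\geq D$, we have $M_j\leq M_0^{2^j}$ for all $j$. Consequently
$$\log M_{n-2}\geq2^{n-2}(1-\epsilon)\log M_0,\qquad \epsilon:=\sum_{r<k\leq n-2}2^{h(k)-k}\leq3\cdot2^{-r}.$$
Either $\epsilon=0$ or $2^r\geq\log_2d$. In both cases $M_0^\epsilon\leq64$, because $M_0=Dm\leq d^2$. By (\ref{Dm}),
\begin{equation}\label{Mbound}
M_{n-2}\geq\left(\frac{d^2}{2^{r+12}}\right)^{2^{n-2}}\geq\left(\frac{d}{100\sqrt\omega}\right)^{2^{n-1}}.
\end{equation}

{\em Step 3: the $T_k$ as operators}. We identify a partial injection with its $0$--$1$ matrix, and let $\I$ and $\der$ act on a counter as the two shifts. Let $\CS$ be the span of the operators $\I^a\der^b$ with $a,b\leq D+1$. Let $\CF\subset\CS$ be the span of the $e_{ab}$ with $a,b\leq D$. Regard $T_k$ as a finite matrix, indexed by the state and the signs, whose entries are operators in the counters.

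These entries lie in $\CS^{\t k}$. Indeed, the space of such matrices is stable under the following three operations:
\begin{itemize}
\item transposition;
\item the compression $A\mapsto PAP$, where $P$ is the projection onto the $j$-small points;
\item replacing a matrix by the diagonal matrix of its column sums.
\end{itemize}
The last operation sends $\I^a\der^b$ to $\I^b\der^b$, and it sends a partial injection to the projection onto its domain. The rules (a)--(e) build $T_k$ from $T_{k-1}$ and the identity by these operations, by linear combinations, and by tensoring with elements of $\CS$.

{\em Step 4: storing the signs in the counters}. Introduce one more sign $o$, and put $\eta:=of_1\cdots f_k$. Let $\widetilde T_k$ be the partial injection of $\{\pm1\}\times X_k$ that applies $T_k^\eta$ to the point of $X_k$ and changes $o$ so as to preserve $\eta$. It is isomorphic to the disjoint union of $T_k$ and $T_k^{-1}$. Extend each $\widetilde T_k$ to $\{\pm1\}\times X_{n-2}$ by the identity on the remaining coordinates.

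Under rule (a) and its inverse, the point $q$ moves forwards or backwards according to the value of $\eta f_k=of_1\cdots f_{k-1}$, while $f_k$ and $c_k$ do not change. These are exactly the steps of $\widetilde T_{k-1}$ that are not $h(k)$-small. Hence
\begin{equation}\label{surgery}
\widetilde T_k=\widetilde T_{k-1}-P\widetilde T_{k-1}P+R_k,\qquad R_k=PR_kP,
\end{equation}
where $P$ is the projection onto the $h(k)$-small points and $R_k$ comes from the rules (b)--(e). By Step 3, the entries of $R_k$ lie in $\CF^{\t h(k)}\t\CS^{\t(k-h(k))}$. Moreover, $R_k$ acts as the identity on the signs $f_i$ with $i>k$.

Divide the coordinates into $n-1$ groups. Group $0$ consists of $o$, $s$ and $f_1,\ldots,f_r$, and it takes at most $d$ values. For $1\leq l\leq n-2$, group $l$ consists of $c_l$ and the signs $f_i$ with $h(i)=l$. These signs take $w_l\leq4$ values. Call an operator {\em admissible} if it lies in the tensor product of the full matrix algebra of group $0$ and the spaces
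$$\CS\t1+\CF\t M_{w_l}(K),\qquad 1\leq l\leq n-2 .$$
The operator $\widetilde T_0$ is admissible, and compression by $P$ preserves admissibility. The operator $R_k$ is admissible, because every sign that it involves belongs to a group $l\leq h(k)$. By (\ref{surgery}), $T:=\widetilde T_{n-2}$ is admissible.

Encode group $l\geq1$ by the exponent $w_lc_l+y$ of the variable $x_l$, where $y\in\{0,\ldots,w_l-1\}$ numbers the values of the signs. Then $\I\t1$ and $\der\t1$ become $\I_l^{w_l}$ and $\der_l^{w_l}$. The space $\CF\t M_{w_l}(K)$ becomes a span of matrix units with indices less than $4(D+1)\leq d$. Encode group $0$ by exponents of $x_{n-1}$ that are less than $d$, and let $T$ be zero on the unused exponents. Thus $T$ becomes a nilpotent element of $\mS_{n-1}$ of degree at most $d$.

Finally, put $u:=1-T\I_n^d$. Then $\deg u\leq d$ and $u^{-1}=\sum_{i\geq0}T^i\I_n^{di}$. By Step 2, $T^i\neq0$ for $i=\rho_{n-2}(0)$. So $\deg u^{-1}\geq d\rho_{n-2}(0)\geq M_{n-2}$, and (\ref{Mbound}) completes the proof. $\Box$

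\medskip

The {\em length} of $a\in\mI_n$ is the least $d$ such that $a$ is a linear combination of words of length at most $d$ in the elements $x_i$, $\der_i$, $\I_i$.

\begin{corollary}\label{In}
If $u\in\mI_n^*$ has length at most $d$, where $d\geq1$, then $u^{-1}$ has length at most $3n(15d)^{2^{n-1}}$. For every $n$, the exponent $2^{n-1}$ is optimal.
\end{corollary}

{\it Proof}. The element $u$ has the form (\ref{form}) with polynomials $a_{\mu\nu}$ of degree at most $d$. Since $u^{-1}\in\mI_n$, the entries of $v^I$ are also polynomials. So in the proof of Proposition \ref{key}.(1), the entries of $U$ and $w$ lie in the subring $K[t][\tau_l^{\pm1}\,|\,l\notin I]$ of $\Lambda_I$.

This subring is an Ore extension in the variable $t_j$, with the derivation $[t_j,\cdot\,]$. Lemma \ref{cramer} with $z=t_j$ and $e=d$, together with (\ref{Sigma}), gives $\deg_{t_j}c_{\beta\alpha}<N$. So each term of (\ref{formula}) has length at most $7nN\leq3n(15d)^{2^{n-1}}$.

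The units of Theorem \ref{low} have length at most $2nd$, and the length of an element is at least its degree. This proves optimality. $\Box$

\section{Generators and the commutant of the group $\mA_n^*$}\label{GEN}

In this section we determine the factor $(1+\ga_n)^*$ of (\ref{old}). For a ring $R$, let $E_\infty(R)$ be the subgroup of $\GL_\infty(R)$ generated by the elementary matrices. By Whitehead's lemma, $E_\infty(R)$ is perfect and is the commutant of $\GL_\infty(R)$. The factor group is $\KK_1(R)$.

{\bf The group $\KK_1(\CA_m)$}. The algebra $\CA_m$ is the skew Laurent polynomial ring in $\I_1,\ldots,\I_m$ over the localization $\CL_m$ of $K[H_1,\ldots,H_m]$ at all $H_j+i$, $i\in\Z$. We put $\CA_0:=K$.

\begin{lemma}\label{K1}
The group $\KK_1(\CA_m)$ is the direct product of $K^*$ and the free abelian group on the classes of $H_1,\ldots,H_m,\I_1,\ldots,\I_m$.
\end{lemma}

{\it Proof}. Let $R$ be a commutative regular Noetherian $K$-algebra, and let $R'$ be the localization of $R[H]$ at $l$ distinct elements $H+i$. Homotopy invariance and the localization sequence \cite{Qui} give an exact sequence
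$$\KK_1(R)\ra\KK_1(R')\ra\KK_0(R)^l\ra\KK_0(R)\ra\KK_0(R')\ra0,$$
in which the classes of the elements $H+i$ map to the $l$ copies of $[R]$. So if $\KK_0(R)=\Z[R]$ and $\KK_1(R)=R^*$, then the same holds for $R'$. Direct limits and induction on $m$ give $\KK_0(\CL_m)=\Z$ and $\KK_1(\CL_m)=\CL_m^*$.

For a Noetherian ring $R$ of finite global dimension with an automorphism $\sigma$, there is an exact sequence \cite{FH,Gra}
$$\KK_1(R)\stackrel{1-\sigma}{\longrightarrow}\KK_1(R)\ra\KK_1(R[z^{\pm1};\sigma])\ra\KK_0(R)\stackrel{1-\sigma}{\longrightarrow}\KK_0(R)\ra\KK_0(R[z^{\pm1};\sigma])\ra0,$$
in which the class of $z$ maps to $\pm[R]$. Apply it to adjoin $\I_1,\ldots,\I_m$ to $\CL_m$ one at a time. The group $\KK_0$ remains $\Z$. At step $j$, the classes of all the elements $H_j+i$ are identified in $\KK_1$, and one free generator $\I_j$ is added. $\Box$

\medskip

We write $\nu_j(g)$ for the exponent of $\I_j$ in the class of $g\in\GL_\infty(\CA_m)$.

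{\bf The filtration and the units $\theta_{ij}(J)$}. Let $\mA_I$ and $\CA_I$ be the tensor products of the copies of $\mA_1$ and $\CA_1$ indexed by $I$. Let $\gp_i$ be the ideal of $\mA_n$ generated by $\pi_{\{i\}}$. The ideal $\prod_{i\in I}\gp_i$ is $M_\infty(\mA_{CI})$, with matrix units $e_{\alpha\beta}(I)$, $\alpha,\beta\in\N^I$. Put $\gf_s:=\sum_{|I|=s}\prod_{i\in I}\gp_i$, so that $\gf_1=\ga_n$ and $\gf_{n+1}=0$. As in the proof of \cite[Theorem 4.4]{Jac},
$$\gf_s/\gf_{s+1}\simeq\prod_{|I|=s}M_\infty(\CA_{CI}),\qquad 1\leq s\leq n .$$
So a unit $u\in(1+\gf_s)^*$ has {\em components} $u_I\in\GL_\infty(\CA_{CI})$, $|I|=s$. They are all equal to $1$ iff $u\in(1+\gf_{s+1})^*$.

For $c\in\mA_{CI}$, put $\mu_I(c):=1+(c-1)\pi_I$. Following \cite{Sn}, for distinct $i,j\in J$ put
$$\theta_{ij}(J):=\mu_{J\setminus\{i\}}(\der_i)\,\mu_{J\setminus\{j\}}(\I_j).$$
This is a unit in $1+\gf_{|J|-1}$, with inverse $\theta_{ji}(J)$. It has two nontrivial components. They are at $J\setminus\{i\}$ and $J\setminus\{j\}$, and their classes are $\I_i^{-1}$ and $\I_j$ respectively.

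\begin{lemma}\label{index}
Let $1\leq s<n$, $u\in(1+\gf_s)^*$ and $|J|=s+1$. Then $\sum_{j\in J}\nu_j(u_{J\setminus\{j\}})=0$.
\end{lemma}

{\it Proof}. Consider the vector space $\Frac(\Lambda_J)\t_{\Lambda_J}V_J$, with basis $b_\alpha$, $\alpha\in\N^J$. The projection $\pi_I$ acts on it as zero if $I\not\subseteq J$, and $\pi_J$ has rank one. So $\gf_{s+1}$ acts by operators of finite rank. Therefore the index $\dim\ker-\dim{\rm coker}$ defines a homomorphism
$$(1+\gf_s/\gf_{s+1})^*=\prod_{|I|=s}\GL_\infty(\CA_{CI})\ra\Z .$$
It factors through $\prod_I\KK_1(\CA_{CI})$, and we evaluate it on the generators of Lemma \ref{K1}.

The elements $\mu_I(\lambda)$, $\lambda\in K^*$, and $\mu_I(H_j)$ are units, so they have index $0$. The element $\mu_I(\I_j)$ acts bijectively unless $J=I\cup\{j\}$, in which case it has index $-1$. So the index of $u$ is $-\sum_{j\in J}\nu_j(u_{J\setminus\{j\}})$. It vanishes because $u$ is a unit. $\Box$

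\medskip

{\it Remark}. The group $\CH_n$ is generated by the elements $H_i+l$, $l\geq0$, and $H_i-l+e_{l-1,l-1}(\{i\})$, $l\geq1$. The group $K^*\times\CH_n$ maps isomorphically onto $\CL_n^*$. The units of $\CA_n$ are the elements $c\I^\gamma$ with $c\in\CL_n^*$ and $\gamma\in\Z^n$. The monomials $\I^\gamma$ are omitted in \cite{Jac}, but (\ref{old}) is correct. Indeed, for $J=\{j\}$ any lift of $c\I^\gamma$ has index $-\gamma_j$ on the space above, so a lift can be a unit only if $\gamma=0$.

\medskip

{\bf The group $(1+\ga_n)^*$ as a stable linear group}. Put $\CG:=(1+\ga_n)^*$ and $\CE:=[\CG,\CG]$.

\begin{lemma}\label{stable}
\begin{enumerate}
\item There is a ring $R$ with $1$ such that $\ga_n\simeq M_\infty(R)$. Hence $\CG\simeq\GL_\infty(R)$, and $\CE\simeq E_\infty(R)$ is perfect.
\item If $c\in\CG$ and $g,g'\in\mA_n$ satisfy $g'g=1$, then $1+g(c-1)g'\in c\,\CE$.
\item If $c\in\CG$ commutes with $\I_k$ and $\der_k$, then $1+(c-1)\pi_{\{k\}}\in\CE$.
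\end{enumerate}
\end{lemma}

{\it Proof}. 1. Let $X:=\I_1\cdots\I_n$, $Y:=\der_1\cdots\der_n$ and $p:=1-XY\in\ga_n$. Since $YX=1$, the elements $X^ipY^j$ are matrix units. The first $l$ diagonal ones have the sum $p_l:=1-X^lY^l$. For $a\in\ga_n$ and large $l$ we have $Y^la=aX^l=0$, and so $a=p_lap_l$. Thus $\ga_n\simeq M_\infty(R)$ with $R:=p\mA_np$.

2. Choose $l$ with $c-1=p_l(c-1)p_l$, and put $a:=g(c-1)$ and $b:=p_lg'$. Both lie in $\ga_n$. We have $1+ba=c$ and $1+ab=1+g(c-1)g'$. These two elements have the same class in $\KK_1(R)$, because elementary operations reduce the block matrix $\left(\begin{smallmatrix}1&a\\-b&1\end{smallmatrix}\right)$ both to ${\rm diag}(1+ab,1)$ and to ${\rm diag}(1,1+ba)$.

3. We have $c=(1+(c-1)\pi_{\{k\}})(1+\I_k(c-1)\der_k)$. By statement 2, the second factor lies in $c\,\CE$. $\Box$

\begin{theorem}\label{str}
\begin{enumerate}
\item The group $\mA_n^*$ is generated by $K^*$, $\CH_n$ and the elements
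$$1+ae_{\alpha\beta}(I),\qquad \mu_I(\lambda),\qquad \mu_I(H_j),\qquad \theta_{il}(J).$$
Here $\emptyset\neq I\subseteq[n]$, $a\in\mA_{CI}$, $\alpha\neq\beta\in\N^I$, $\lambda\in K^*$, $j\notin I$, and $i\neq l\in J\subseteq[n]$.
\item The commutant of $\mA_n^*$ is the perfect group
$$\CE=\{u\in(1+\ga_n)^*\,|\,u_{\{i\}}\in E_\infty(\CA_{C\{i\}})\ \text{for all}\ i\in[n]\}.$$
In particular, all the higher commutants of $\mA_n^*$ are equal to $\CE$.
\item $\mA_n^*/\CE\simeq K^*\times\CH_n\times K^{*n}\times\Z^{3\binom n2}$. The factor $K^{*n}$ is given by the elements $\mu_{\{i\}}(\lambda)$. The last factor is freely generated by the elements $\mu_{\{i\}}(H_j)$, $i\neq j$, and $\theta_{ij}(\{i,j\})$, $i<j$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Let $u\in(1+\gf_s)^*$, where $s\geq1$. By Lemma \ref{index}, we can multiply $u$ by powers of the elements $\theta_{il}(J)$, $|J|=s+1$, so that all the numbers $\nu_j(u_I)$ become zero. By Lemma \ref{K1}, we can then multiply by elements $\mu_I(\lambda)$ and $\mu_I(H_j)^{\pm1}$, $|I|=s$, so that all $u_I$ lie in $E_\infty(\CA_{CI})$. Elementary matrices over $\CA_{CI}$ lift to elements $1+ae_{\alpha\beta}(I)$, so a further multiplication brings $u$ into $(1+\gf_{s+1})^*$. Since $\gf_{n+1}=0$, the displayed elements generate $\CG$. Now use (\ref{old}).

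2 and 3. Each element $1+ae_{\alpha\beta}(I)$ is the commutator of $1+ae_{\alpha\gamma}(I)$ and $1+e_{\gamma\beta}(I)$ for $\gamma\neq\alpha,\beta$, so it lies in $\CE$. By Lemma \ref{stable}.(3), the elements $\mu_I(\lambda)$ and $\mu_I(H_j)$ lie in $\CE$ when $|I|\geq2$. The same holds for $\theta_{il}(J)$ when $|J|\geq3$, because
$$\theta_{il}(J)=1+\bigl(\theta_{il}(J\setminus\{k\})-1\bigr)\pi_{\{k\}},\qquad k\in J\setminus\{i,l\}.$$
So $\CG/\CE$ is generated by the elements listed in statement 3.

Consider the homomorphism $\CG/\CE\ra\prod_{i=1}^n\KK_1(\CA_{C\{i\}})$ given by the components. It sends $\mu_{\{i\}}(\lambda)$ and $\mu_{\{i\}}(H_j)$ to $\lambda$ and $H_j$ in factor $i$. It sends $\theta_{ij}(\{i,j\})$ to the product of $\I_j$ in factor $i$ and $\I_i^{-1}$ in factor $j$. By Lemma \ref{K1}, these images are independent. Hence the homomorphism is injective, and
$$\CG/\CE\simeq K^{*n}\times\Z^{n(n-1)}\times\Z^{\binom n2}.$$
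Injectivity gives the description of $\CE$ in statement 2.

By Lemma \ref{stable}.(2) with $g'=g^{-1}$, conjugation by $\mA_n^*$ is trivial on $\CG/\CE$. So, by (\ref{old}), the group $\mA_n^*/\CE\simeq K^*\times\CH_n\times\CG/\CE$ is abelian. Therefore $[\mA_n^*,\mA_n^*]=\CE$, and this group is perfect by Lemma \ref{stable}.(1). $\Box$

\medskip

For $n=1$, statements 2 and 3 are \cite[Theorem 4.2.(4,5)]{Jac}. The last corollary recovers the lattice of ideals of $\mA_n$, found in \cite[Theorem 3.1]{Jac}, from the group of units.

\begin{corollary}\label{perf}
The map $\gb\mapsto[(1+\ga_n)^*,(1+\gb)^*]$ is an isomorphism from the ordered set of ideals $\gb\neq\mA_n$ of $\mA_n$ onto the ordered set of perfect normal subgroups of $\mA_n^*$. In particular, there are only finitely many such subgroups.
\end{corollary}

{\it Proof}. Every ideal $\gb\neq\mA_n$ lies in $\ga_n$. By Lemma \ref{stable}.(1), these ideals are exactly the $M_\infty(\gc)$, where $\gc$ is an ideal of $R$. Then $(1+\gb)^*$ is the congruence subgroup $\GL_\infty(R,\gc)$. Let $E_\infty(R,\gc)$ be the normal closure in $E_\infty(R)$ of the elementary matrices with off-diagonal entry in $\gc$. We use two results of Bass \cite{Bas}:
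\begin{itemize}
\item $[\GL_\infty(R),\GL_\infty(R,\gc)]=E_\infty(R,\gc)$;
\item every normal subgroup of $\GL_\infty(R)$ lies between $E_\infty(R,\gc)$ and $\GL_\infty(R,\gc)$ for a unique ideal $\gc$.
\end{itemize}

By the first result, the image of $\gb$ is $E_\infty(R,\gc)$. It is normal in $\mA_n^*$, being the commutator of two normal subgroups. All ideals of $\mA_n$ are idempotent \cite[Theorem 3.1]{Jac}, so $\gc^2=\gc$. Hence each elementary matrix with off-diagonal entry in $\gc$ is a product of commutators of such matrices, and $E_\infty(R,\gc)$ is perfect.

Conversely, a perfect normal subgroup $M$ of $\mA_n^*$ lies in $\CE\subseteq\GL_\infty(R)$. For the ideal $\gc$ given by the second result,
$$E_\infty(R,\gc)\subseteq M=[M,M]\subseteq[\GL_\infty(R),\GL_\infty(R,\gc)]=E_\infty(R,\gc).$$
Finally, $E_\infty(R,\gc)\subseteq E_\infty(R,\gc')$ iff $\gc\subseteq\gc'$, as one sees from the entries of elementary matrices. $\Box$

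\end{document}
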